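\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title[Classifying generalized rank moments]
{A classification of the quasimock theta functions among generalized rank moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Lovejoy, and Osburn attached a two-parameter series to each symmetrized rank moment of overpartition pairs. They found three specializations which are quasimock theta functions and one which is quasimodular. For every moment, we determine all monomial specializations having these properties. If rational functions are admitted as coefficients, the answer consists of three infinite families. Every other specialization is transcendental over the field generated by $q$ and all quasimock theta functions. The same three families govern the two-parameter smallest parts function. The proofs combine a first order recurrence with asymptotics at roots of unity.
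\end{abstract}

\maketitle

\section{Introduction}

For $v\geq 1$, the series
\begin{equation}\label{def}
\cN_{2v}(d,e;q):=\frac{(-dq,-eq)_\infty}{(q,deq)_\infty}
\sum_{n\in\Z\setminus\{0\}}
\frac{(-1)^{n-1}q^{\binom{n+1}{2}+vn}(de)^n(-1/d,-1/e)_n}{(1-q^n)^{2v}(-dq,-eq)_n}
\end{equation}
generates both the $2v$th symmetrized rank moments of overpartition pairs and the generalized $(v+1)$-marked Durfee symbols. It was introduced by Bringmann, Lovejoy, and Osburn \cite{BLO}, who extended the case $d=e=0$ studied by Andrews \cite{An1}. Our notation is $(u)_\infty=(u;q)_\infty:=\prod_{j\geq0}(1-uq^j)$, $(u)_n:=(u)_\infty/(uq^n)_\infty$, and $(u_1,u_2)_n:=(u_1)_n(u_2)_n$. For $z\in\HH$ and $a\in\Q$ we put $q^a:=\exp(2\pi iaz)$.

Automorphic properties of \eqref{def} are known for a few values of the parameters. Bringmann \cite{Br} and Bringmann, Garvan, and Mahlburg \cite{BGM} showed that $\cN_{2v}(0,0;q)$ is a quasimock theta function up to a power of $q$. After rescaling $z$, the main results of \cite{BLO} say the same for $(d,e)=(1,0)$, $(1,q^{-1/2})$, and $(0,q^{-1/2})$, and they say that $\cN_{2v}(1,1;q)$ is quasimodular. Later work has given exact relations in some of these cases \cite{BLO2}, a description of the case $(0,0)$ by mock Eisenstein series \cite{BPI}, and analogues for $k$-ranks \cite{Ra}. Closest to our topic is the paper of Alfes, Bringmann, and Lovejoy \cite{ABL} on the parallel series for odd Durfee symbols, where five quasimock specializations and a one-parameter quasimodular family are found.

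These results supply examples. Our purpose is to find all of the examples for \eqref{def} and to prove that there are no others. We consider arbitrary monomials
\begin{equation}\label{mono}
d=-\alpha q^a,\qquad e=-\beta q^b\qquad(\alpha,\beta\in\C,\ a,b\in\Q).
\end{equation}
Since the exponents are rational, this includes all changes of base. The function $(deq)_\infty\cN_{2v}(d,e;q)$ is entire in $d$ and $e$ (see \eqref{Fv}). Hence \eqref{def} defines a meromorphic function on $\HH$ as long as $de\notin\{q^{-1},q^{-2},\dots\}$, in which case we call the pair $(d,e)$ \emph{admissible}. Let
\[
\cR:=\bigcup_{M\geq1}\C\big(q^{1/M}\big),
\]
and let $\cK$ be the field generated by $\cR$ and all quasimock theta functions.

\begin{theorem}\label{main1}
Let $v\geq1$ and let $(d,e)$ be admissible. The following are equivalent.
\begin{enumerate}
\item $\cN_{2v}(d,e;q)$ is an $\cR$-linear combination of quasimock theta functions.
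\item $\cN_{2v}(d,e;q)$ is algebraic over $\cK$.
\item The pair $(d,e)$ belongs to one of the following families:
\begin{itemize}
\item[(A)] $-d$ or $-e$ lies in $\{1,q,q^2,\dots\}$;
\item[(B)] $de\in\{1,q,q^2,\dots\}$ and $\alpha$ is a root of unity;
\item[(C)] $d=e=0$, or $d$ and $e$ lie in two different sets among
\[
\{0\},\qquad q^{\Z},\qquad q^{\frac12+\Z},\qquad -q^{\frac12+\Z}.
\]
\end{itemize}
\end{enumerate}
In family {\rm(A)} the function lies in $\cR$. It is an $\cR$-linear combination of quasimodular forms throughout family {\rm(B)}, and it is never such a combination in family {\rm(C)}.
\end{theorem}

In particular the answer does not depend on $v$, and no further examples appear if one allows products or quotients of quasimock theta functions. We also determine when the rational functions are not needed.

\begin{theorem}\label{main2}
Let $v\geq1$ and let $(d,e)$ be admissible. There is a $c\in\Q$ such that $q^c\cN_{2v}(d,e;q)$ is a quasimock theta function if and only if, up to interchanging $d$ and $e$, one of the following holds.
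\begin{enumerate}
\item We have $d=-1$. Here the function is zero.
\item We have $(d,e)=(\zeta,\zeta^{-1})$ for a root of unity $\zeta$. Here $\cN_{2v}(d,e;q)$ is quasimodular.
\item The pair $(d,e)$ is one of the eight in the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
d&0&0&0&0&1&q^{-1/2}\\
e&0&1&q^{-1}&\pm q^{-1/2}&\pm q^{-1/2}&-q^{-1/2}\\ \hline
c&-\frac1{24}&0&0&-\frac1{16}&0&-\frac18
\end{array}
\]
\end{enumerate}
\end{theorem}

We next fix the terminology. A \emph{weak Maass form} of weight $\kappa\in\frac12+\Z$ is a smooth function on $\HH$ which transforms with weight $\kappa$, is annihilated by the weight $\kappa$ hyperbolic Laplacian, and grows at most exponentially at the cusps. A \emph{quasimodular form} is a polynomial in the Eisenstein series $E_2$ whose coefficients are sums of weakly holomorphic modular forms with weights in $\frac12\Z$. Following \cite{BGM,BLO}, a \emph{quasimock theta function} is the sum of a quasimodular form and a $\C$-linear combination of derivatives, of any orders, of holomorphic parts of weak Maass forms. We allow every subgroup of finite index in $\mathrm{SL}_2(\Z)$ and every multiplier system of finite order. The substitutions $z\mapsto Mz$, $z\mapsto z/M$, and $z\mapsto z+1$ then preserve these classes. This generality only strengthens the negative statements, and the forms in the positive statements are all on congruence subgroups.

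The positive statements follow from the known cases by elementary identities, chiefly a recurrence relating $(d,e)$ to $(dq,e)$. Most of the paper concerns the converse. The same recurrence shows that near suitable roots of unity the growth of $\cN_{2v}$ is governed by
\begin{equation}\label{A}
A(X,Y):=\frac{\pi^2}{6}+\Li_2(XY)-\Li_2(X)-\Li_2(Y),
\end{equation}
where $X$ and $Y$ depend on $d$, $e$, and the root of unity. For a function algebraic over $\cK$, these numbers must be rational multiples of $\pi^2$ with bounded denominator. The idea of obstructing modularity by dilogarithms comes from the theory of Nahm sums; see \cite{Za}, and \cite{GZ} for expansions at general roots of unity. In the ranges where this growth argument does not apply, we find poles or logarithms instead.

Section 2 contains the recurrence and the positive statements, and Section 3 contains the asymptotic tools. The implication (2)$\Rightarrow$(3) of Theorem \ref{main1} is proved in Sections 4--6, and the remaining assertions are proved in Section 7. In Section 8 we turn to the series
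\[
Spt(d,e;q):=\frac{(-dq,-eq)_\infty}{(q,deq)_\infty}\sum_{n\geq1}\frac{nq^n}{1-q^n}-\cN_2(d,e;q)
\]
of \cite{BLO}, which generalizes Andrews' smallest parts function \cite{An2}.

\begin{theorem}\label{main3}
Conditions {\rm(1)--(3)} of Theorem \ref{main1} remain equivalent when $\cN_{2v}(d,e;q)$ is replaced by $Spt(d,e;q)$.
\end{theorem}

\section{A recurrence for the rank moments}

\subsection{The recurrence}
We omit the base $q$ from the notation and put
\[
P(d,e):=\frac{(-dq,-eq)_\infty}{(q,deq)_\infty},\qquad
\epsilon_n:=\frac{q^n}{(1-q^n)^2},\qquad
\lambda(u):=\frac{u}{(1+u)^2}.
\]
Combining the terms $n$ and $-n$ of \eqref{def} gives $\cN_{2v}=PF_v$, where
\begin{equation}\label{Fv}
\begin{aligned}
F_v(d,e)&:=-\sum_{n\geq1}w_n(1+q^n)\epsilon_n^v,\\
w_n&:=(-1)^nq^{\binom{n+1}2}\prod_{j=0}^{n-1}\frac{(d+q^j)(e+q^j)}{(1+dq^{j+1})(1+eq^{j+1})}.
\end{aligned}
\end{equation}
Set $F_0:=1$, $\cN_0:=P$, $F:=\sum_{v\geq0}F_vs^v$, and $N:=PF$. If $s=x+x^{-1}-2$, then $(xq,q/x)_n=(q)_n^2\prod_{j=1}^n(1-s\epsilon_j)$. In this notation, the case of Watson's transformation used in \cite[proof of Theorem 2.1]{BLO} reads
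\begin{equation}\label{rank}
N(d,e)=\sum_{n\geq0}\frac{q^n\prod_{j=0}^{n-1}(d+q^j)(e+q^j)}{(xq,q/x)_n}\qquad(|deq|<1).
\end{equation}

We also need the product
\[
C(s)=\sum_{v\geq0}C_vs^v:=\prod_{n\geq1}\frac1{1-s\epsilon_n}=\frac{(q)_\infty^2}{(xq,q/x)_\infty}.
\]
The $C_v$ are quasimodular \cite[Section 4]{AG}. The classical partial fraction expansion of this product states that
\begin{equation}\label{Cv}
C_v=-\sum_{n\geq1}(-1)^nq^{\binom n2}(1+q^n)\epsilon_n^v\qquad(v\geq1).
\end{equation}
Comparing with \eqref{Fv}, we see that
\begin{equation}\label{crank}
F(d,e)=C(s)\qquad\text{if } deq=1.
\end{equation}

\begin{lemma}\label{lem:rec}
As an identity of meromorphic functions of $d$ and $e$, we have
\begin{equation}\label{rec}
F(d,e)=\big(1+s\lambda(dq)\big)F(dq,e)-\frac{s\lambda(dq)}{P(dq,e)}.
\end{equation}
The same holds with the roles of $d$ and $e$ reversed.
\end{lemma}

\begin{proof}
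We may assume that $d$ and $e$ are small. Let $D:=dq$, let $T_n$ be the $n$th term of the series \eqref{rank} for $N(D,e)$, and put $G_n:=DT_nq^{-n}(1-xq^n)(1-q^n/x)$. Then $G_{n+1}=DT_nq^{-n}(D+q^n)(e+q^n)$, and so
\[
G_{n+1}-G_n=\big((1+D)^2+sD\big)T_n-(1-De)(1+Dq^{-n})T_n.
\]
Here $(1+Dq^{-n})T_n$ is $1+D$ times the $n$th term of $N(d,e)$. Since $G_0=-sD$ and $G_n\to0$, summing over $n$ gives
\[
(1+D)(1-De)N(d,e)=\big((1+D)^2+sD\big)N(D,e)-sD.
\]
Now divide by $(1+D)(1-De)P(d,e)=(1+D)^2P(D,e)$.
\end{proof}

\begin{lemma}\label{lem:res}
If $l\geq0$ and $deq^{l+1}=1$, then the entire function $(deq)_\infty N(d,e)$ takes the value
\begin{equation}\label{res}
\frac{(-1/d,-1/e)_\infty}{(q)_\infty}\,C(s)\prod_{j=1}^{l}\left(s+\frac1{\lambda(dq^j)}\right).
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may take $d$ generic. For $1\leq j\leq l$ we have $1/P(dq^j,e)=0$, so \eqref{rec} and \eqref{crank} give $F(d,e)=C(s)\prod_{j=1}^l(1+s\lambda(dq^j))$. It remains to note that $(-dq,-eq)_l=\prod_{j=1}^l\lambda(dq^j)^{-1}$ and that $(-dq^{l+1},-eq^{l+1})_\infty=(-1/e,-1/d)_\infty$.
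\end{proof}

\subsection{Reduction to the known cases}
Write $\delta_q:=q\frac{d}{dq}$. Apart from its last case, the next proposition restates results of \cite{Br,BGM,BLO}.

\begin{proposition}\label{prop:base}
Let $(d_0,e_0)\neq(0,q^{-1})$ be a pair in the table of Theorem \ref{main2}, and let $c_0$ be the corresponding exponent. Then $q^{c_0}P(d_0,e_0)$ is a weakly holomorphic modular form. Moreover, there are a non-holomorphic weak Maass form of weight $\frac32$, with holomorphic part $f$, and polynomials $p_v$ of degree exactly $v-1$, such that
\[
q^{c_0}\cN_{2v}(d_0,e_0)-p_v(\delta_q)f
\]
is quasimodular for every $v\geq1$.
\end{proposition}

\begin{proof}
The substitution $z\mapsto z+1$ interchanges the two signs in the table. Each $q^{c_0}P(d_0,e_0)$ is a constant multiple of an eta quotient. For $(0,0)$ the assertion is in \cite{Br} and \cite[Section 7]{BGM}.

For $(0,1)$, $(1,q^{-1/2})$, and $(0,-q^{-1/2})$, the case $v=1$ is given by Theorems 4.1, 5.1, and 6.3 of \cite{BLO}. To track the degrees, put $x=\exp(u)$ and
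\[
H=\sum_{j\geq0}H_ju^{2j-1}:=q^{c_0}\phi(u)N(d_0,e_0),
\]
where $\phi(u)=\coth(u/2)$ if $1\in\{d_0,e_0\}$ and $\phi(u)=1/\sinh(u/2)$ otherwise. The partial differential equations in Theorems 4.2, 5.2, and 6.5 of \cite{BLO} show that $(\mu\delta_q+\partial_u^2)H$ has quasimodular coefficients for some constant $\mu\neq0$. Thus $\mu\delta_qH_j+2j(2j+1)H_{j+1}$ is quasimodular. Now $H_j$ is a linear combination of $q^{c_0}\cN_0,\dots,q^{c_0}\cN_{2j}$ in which the last coefficient is nonzero, so the claim follows by induction.

Finally, for $(q^{-1/2},-q^{-1/2})$ we have $w_n=q^{\binom n2}$ and $P=(q;q^2)_\infty/\big(2(q^2;q^2)_\infty\big)$. Adding \eqref{Cv} to \eqref{Fv} removes the odd $n$ and leaves $2F_v(0,-1/q;q^2)$. Hence
\[
\cN_{2v}\big(q^{-1/2},-q^{-1/2};q\big)=\cN_{2v}\big(0,-1/q;q^2\big)-\frac{(q;q^2)_\infty}{2(q^2;q^2)_\infty}\,C_v,
\]
which reduces this case to an earlier one.
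\end{proof}

In family (A), say with $d=-q^m$, the series \eqref{rank} terminates and $P=(-eq)_m/(q)_m$. So \eqref{rank} holds for all $e$, and every $\cN_{2v}$ lies in $\cR$. The other two families are covered by the following result, which completes the proof of (3)$\Rightarrow$(1) in Theorem \ref{main1}.

\begin{proposition}\label{prop:fam}
Let $(d,e)$ be in family {\rm(B)} or {\rm(C)} but not in {\rm(A)}. Then
\begin{equation}\label{UBV}
N(d,e)=U(s)B(s)+V(s),
\end{equation}
where $U=\sum U_js^j$ and $V$ lie in $\cR[[s]]$, $U_0\neq0$, and the coefficients $B_j$ of $B$ are quasimock theta functions. More precisely:
\begin{enumerate}
\item If $de=q^m$, then $B=\Theta\, C(s)$ for a weakly holomorphic modular form $\Theta$, and
\[
-U_1/U_0=\Sigma:=\sum_{j=0}^m\lambda(q^j/d).
\]
\item In family {\rm(C)}, let $d_0,e_0\in\{0,1,\pm q^{-1/2}\}$ lie in the same sets as $d$ and $e$. Then $B=q^{c_0}N(d_0,e_0)$, and
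\[
U_0=q^{-c_0}\frac{P(d,e)}{P(d_0,e_0)},\qquad \frac{U_1}{U_0}=\nu(d)+\nu(e),
\]
where $\nu(d):=\sum_{j\geq1}\big(\lambda(dq^j)-\lambda(d_0q^j)\big)$ and $\nu(e)$ is defined likewise.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $-d,-e\notin q^\Z$. If $de=q^m$, we start from \eqref{crank} and apply Lemma \ref{lem:rec} in the second variable $m+1$ times. This gives
\begin{equation}\label{famB}
N(d,e)\in \frac{P(d,e)\,C(s)}{\prod_{j=0}^m\big(1+s\lambda(q^j/d)\big)}+\cR[[s]].
\end{equation}
Write $\alpha=\exp(2\pi ir)$ with $r\in\Q$. By the triple product identity, $P(d,e)$ is a nonzero element of $\cR$ times $\Theta:=q^{a^2/2}\vartheta(az+r;z)/\eta^3(z)$, where $\vartheta$ is the odd Jacobi theta function. This $\Theta$ is modular of weight $-1$.

In family (C) we have $de\notin q^\Z$, so multiplying $d$ or $e$ by $q^{\pm1}$ multiplies $P$ by a nonzero element of $\cR$. Since $1+s\lambda(dq)$ is a unit of $\cR[[s]]$, we can pass from $(d_0,e_0)$ to $(d,e)$ by using Lemma \ref{lem:rec} finitely often.
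\end{proof}

Note that \eqref{famB} does not require $\alpha$ to be a root of unity. For any $\alpha\neq0$ and $-d\notin q^\Z$ we also have
\begin{equation}\label{Sigma}
\Sigma\neq0,\qquad\text{and $\Sigma$ is constant only if } m=a=0.
\end{equation}
Indeed, for $j\neq a$ the term $\lambda(q^j/d)$ has the form $\frac14\sin^{-2}(\pi(j-a)(z-z_0))$ with $z_0\in\C$. As a function of $z\in\C$ it has double poles with positive leading coefficients, and such poles cannot cancel. If $m=a=0$, then $\Sigma=\lambda(1/d)\neq0$.

\section{Behavior at roots of unity}

For a reduced fraction $h/k$ with $k\geq1$, we write
\[
z=\frac hk+\frac{it}{2\pi}\qquad(\re t>0),
\]
so that $q=\exp(2\pi ih/k)\exp(-t)$ and $\delta_q=-\frac d{dt}$.

\subsection{Quasimock theta functions}
Let $\cG$ be the set of germs $g$ having a Gevrey expansion of order $1$ on the sector $-\frac\pi2<\arg t<\frac{3\pi}2$. This means that on each closed subsector $g$ is holomorphic for small $|t|$ and satisfies
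\[
\Big|g(t)-\sum_{j<J}g_jt^j\Big|\leq K^{J+1}J!\,|t|^J\qquad(J\geq0)
\]
for some $K$. The set $\cG$ is a differential algebra containing the convergent power series, and it is stable under holomorphic changes of variable tangent to the identity. Because the opening exceeds $\pi$, Watson's uniqueness theorem says that a nonzero $g\in\cG$ has a nonzero Taylor series. See \cite{Ba} for Gevrey asymptotics.

For $M\geq1$ put $\tilde q:=\exp\big(-4\pi^2/(Mk^2t)\big)$. Let $\cS_M$ be the ring of finite sums
\[
f=\sum_i g_i(t)\phi_i(\tilde q),
\]
where $g_i\in\cG[t^{\pm1/2}]$ and $\phi_i$ is meromorphic at $0$. This ring contains $\cR$. We write $f^{[r]}\in\cG[t^{\pm1/2}]$ for the coefficient of $\tilde q^{\,r}$. Take the $g_i$ linearly independent and the $\phi_i$ nonzero, and let $r$ be the least order of a $\phi_i$. Then $f^{[r]}\neq0$, and Watson's theorem gives
\begin{equation}\label{lead}
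f\sim f^{[r]}\tilde q^{\,r}\sim c\,t^{j/2}\tilde q^{\,r}\qquad(c\neq0,\ j\in\Z)
\end{equation}
as $t\to0$ on any ray in $\re t>0$. In particular the coefficients $f^{[r]}$ are determined by $f$.

Expansions of this kind are familiar from work on resurgence, for instance \cite{CDGG,MR}. We prove the version we need, which permits exponential growth of the non-holomorphic part.

\begin{proposition}\label{prop:cusp}
Let $f$ be a quasimock theta function.
\begin{enumerate}
\item There is an $M$ such that at every $h/k$ we have $f\in\cS_M$, with $f^{[r]}\in\C[t^{\pm1/2}]$ for $r\neq0$. If $f$ is quasimodular, this holds for $r=0$ too.
\item If $f$ is the holomorphic part of a non-holomorphic weak Maass form, then at every $h/k$ we have $f^{[0]}\in g+\C[t^{\pm1/2}]$ for some $g\in\cG$ with divergent Taylor series.
\item If $f\in\cR$, then $f$ has no pole at any of the points $z=1/k$.
\end{enumerate}
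\end{proposition}

\begin{proof}
Choose $\gamma=\left(\begin{smallmatrix}h&h'\\k&k'\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ and write $z=\gamma w$, so that $kw+k'=2\pi i/(kt)$. Then $\exp(2\pi iw/M)$ is a constant multiple of $\tilde q$. For a form $\cM$ of weight $\kappa$, put $\cM_\gamma(w):=(kw+k')^{-\kappa}\cM(\gamma w)$. The functions $\cM_\gamma$ have a common period $M$. Together with
\begin{equation}\label{E2}
E_2(z)=\Big(\frac{2\pi i}{kt}\Big)^2E_2(w)+\frac{12}t,
\end{equation}
this proves (1) for quasimodular forms.

Now let $\cM$ be a weak Maass form. Its Fourier expansion \cite[Section 3]{BF} has the shape $\cM(z)=\cM^+(z)+\cM^-(z,\bar z)$, where $\cM^+=\sum_{n\gg-\infty}c^+(n)q^n$ is the holomorphic part and
\[
\cM^-(z,z')=c^-(0)\Big(\frac{z-z'}{2i}\Big)^{1-\kappa}
+\sum_{0\neq n\ll\infty}c^-(n)\,\Gamma\big(1-\kappa,2\pi in(z-z')\big)q^n.
\]
Here $n\in\frac1M\Z$, and we give $2\pi in(z-z')$ the argument $\arg(z-z')+\frac\pi2\sgn n$. Another convention for $n>0$ changes $\cM^+$ by a polynomial in $q^{1/M}$, which affects nothing below. We use the same notation, with a subscript, for $\cM_\gamma$.

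The function $\cM^-(z,z')$ is holomorphic for $\im z'<\min(0,\im z)$. By the identity theorem, the relation between $\cM$ and $\cM_\gamma$ remains true when $\bar w$ is replaced by any point $w_0$ of the lower half-plane. Taking $w_0=-k'/k-i$, we obtain
\begin{equation}\label{trans}
\cM^+(z)=\Big(\frac{2\pi i}{kt}\Big)^{\kappa}\big(\cM^+_\gamma(w)+\cM^-_\gamma(w,w_0)\big)-\cM^-(z,\gamma w_0).
\end{equation}
The last term is holomorphic at $t=0$, and $w-w_0=i\big(1+2\pi/(k^2t)\big)$.

Write $\Gamma(1-\kappa,Z)=Z^{-\kappa}\exp(-Z)I(Z)$, where $I(Z)=\int_0^\infty\exp(-u)(1+u/Z)^{-\kappa}du$. Rotating the path of integration and applying Taylor's formula gives
\[
\Big|I(Z)-\sum_{j<J}\binom{-\kappa}{j}j!\,Z^{-j}\Big|\leq K^{J+1}J!\,|Z|^{-J}
\]
for $|Z|\geq1$ in any closed subsector of $|\arg Z|<\frac{3\pi}2$. The numbers
\[
b_n:=c_\gamma^-(n)(2\pi in)^{-\kappa}\exp(2\pi inw_0)\qquad(n\neq0)
\]
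are absolutely summable, and $|n|\geq1/M$. Hence $G:=\sum_{n\neq0}b_nI\big(2\pi in(w-w_0)\big)$ lies in $\cG$. Equation \eqref{trans} now says that, up to a function holomorphic at $t=0$,
\begin{equation}\label{expand}
\cM^+(z)=\Big(\frac{2\pi i}{kt}\Big)^{\kappa}\cM_\gamma^+(w)
+\frac{\pi(2i)^\kappa k^{\kappa-2}c_\gamma^-(0)}{t}
+k^\kappa\Big(1+\frac{k^2t}{2\pi}\Big)^{-\kappa}G.
\end{equation}
The property in (1) is preserved by $\frac d{dt}$, so (1) follows.

For (2), observe that some $b_n$ is nonzero. Otherwise the shadow of $\cM_\gamma$ would be a constant of weight $2-\kappa\neq0$, hence zero, and $\cM$ would be holomorphic. The coefficient of $(w-w_0)^{-j}$ in the expansion of $G$ is
\[
\binom{-\kappa}jj!\sum_{n\neq0}b_n(2\pi in)^{-j}.
\]
The one or two nonzero terms with least $|n|$ dominate, and they cannot cancel for both parities of $j$. So the expansion diverges.

For (3), take $\gamma=\left(\begin{smallmatrix}1&0\\k&1\end{smallmatrix}\right)$. For the finitely many forms occurring in $f$, the functions $\cM_\gamma$ depend only on $k$ modulo a fixed integer. On each residue class, \eqref{E2} and \eqref{expand} show that $f^{[0]}\in p(k^{1/2},t^{1/2})+\cG$ for a fixed Laurent polynomial $p$. If $f\in\cR$, then $f=f^{[0]}$, and $f$ is regular at $1/k$ for all large $k$. The coefficient in $p$ of each negative power of $t$ then vanishes for infinitely many $k$, and therefore identically.
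\end{proof}

\begin{lemma}\label{lem:alg}
Let $f$ be meromorphic on $\HH$ and algebraic over $\cK$. There is an integer $M\geq1$ with the following property. For every $h/k$, every ray in $\re t>0$, and every $p\in\C[t^{\pm1/2}]$ with $f\neq p$, there are $c\neq0$, $\rho\in\Q$, and $A\in\frac{\pi^2}M\Z$ such that
\[
f-p\sim c\,t^\rho\exp\Big(\frac A{k^2t}\Big)
\]
as $t\to0$ on the ray. In particular, the poles of $f$ on the ray do not accumulate at $t=0$.
\end{lemma}

\begin{proof}
Clear denominators in an equation of degree $n$ for $f$. By Proposition \ref{prop:cusp} there is an $M_0$, independent of $h/k$, such that $y:=f-p$ satisfies an equation $\sum_{i\leq n}a_iy^i=0$ with $a_i\in\cS_{M_0}$. We may assume that $a_0\neq0$. By \eqref{lead}, each nonzero $a_i$ is asymptotic to a multiple of a function $m_i$ of the form $t^\rho\tilde q^{\,r}$, with $r\in\Z$. So $y$ is finite and nonzero for small $t$ on the ray.

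At each such $t$ the two largest terms of the equation are of comparable size. Thus $|y|\asymp|m_i/m_j|^{1/(j-i)}$ for some $i<j$. The ratio of two different functions $|t^\rho\tilde q^{\,r}|$ tends to $0$ or $\infty$. By continuity there is therefore a single $m=t^\rho\tilde q^{\,r}$, with $r\in\frac1{n!}\Z$, such that $|y|\asymp|m|$ for all small $t$. Dividing the equation by the largest of the $m_im^i$, we find that $Q(y/m)\to0$ for a nonzero polynomial $Q$. By continuity again, $y/m$ tends to a nonzero root of $Q$. We may take $M=n!M_0$.
\end{proof}

\subsection{The rank moments}
Fix $\omega$ with $\re\omega>0$, and let $t\to0$ on the ray through $\omega$. For $W\in\C$ consider the compact spiral
\[
S_W:=\{W\exp(-\sigma\omega):\sigma\geq0\}\cup\{0\}.
\]
We call $W$ \emph{regular} if $W=1$ or $1\notin S_W$. Every $W$ with $|W|\leq1$ is regular. For regular $W$ we define $\Li_2$ on $S_W$ by continuation from $0$ along the spiral.

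\begin{lemma}\label{lem:prod}
Let $u$ be a monomial such that $(uq)_\infty$ is not identically zero, and suppose that $W:=\lim_{t\to0}u^k$ is regular. Then, uniformly for $j\geq0$ and with a logarithm continuous in $t$,
\[
\log(uq^{j+1})_\infty=-\frac{\Li_2\big(W\exp(-jkt)\big)}{k^2t}+O\Big(\log\frac1{|t|}\Big).
\]
\end{lemma}

\begin{proof}
Group the factors into blocks
\[
\prod_{i=1}^k(1-uq^{n+i})=1-W\exp(-nkt)+O\big(|t\exp(-nt)|\big)\qquad(n=j,j+k,\dots).
\]
If $W\neq1$, the main terms are bounded away from $0$, so the relative errors have bounded sum. If $W=1$, the main terms have modulus $\gg\min(1,n|t|)$. The relative errors are then $O(1/n)$ for $1\leq n\leq1/|t|$, and their total over $n\geq1$ is $O(\log(1/|t|))$. In this case we treat separately the blocks with $n$ below a suitable constant. They are holomorphic at $t=0$ and not identically zero, so they also contribute $O(\log(1/|t|))$.

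The logarithms of the remaining main terms form a Riemann sum for
\[
\frac1{k^2t}\int_0^{W\exp(-jkt)}\log(1-\xi)\frac{d\xi}\xi.
\]
The error is bounded by the variation of $\log(1-\xi)$ over the range of summation plus the contribution of the omitted initial segment. Both are $O(\log(1/|t|))$.
\end{proof}

\begin{lemma}\label{lem:zero}
For $v\geq1$, both $F_v(0,0)$ and $C_v$ are asymptotic to $\rho_v(kt)^{-2v}$, where $\rho_v:=2\sum_{m\geq1}(-1)^{m-1}m^{-2v}>0$.
\end{lemma}

\begin{proof}
For $d=e=0$ we have $w_n=(-1)^nq^{\binom n2+n^2}$. Since $|\epsilon_n|\leq(n\re t)^{-2}$, we may multiply \eqref{Fv} and \eqref{Cv} by $t^{2v}$ and pass to the limit termwise. Only the terms $n=km$ survive. For these $q^n\to1$, and $(-1)^nq^{\binom n2}\to(-1)^{km+hm(km-1)}=(-1)^m$.
\end{proof}

The limits of $(-d)^k$ and $(-e)^k$ at $h/k$ are
\[
X=X(h,k):=\alpha^k\exp(2\pi iah),\qquad Y=Y(h,k):=\beta^k\exp(2\pi ibh).
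\]
If $\alpha\neq0$, then $X$ is a homomorphism $\Z^2\to\C^\times$, and it is trivial exactly when $-d\in q^\Z$. Similarly, $Y$ is trivial exactly when $-e\in q^\Z$, and $XY$ is trivial exactly when $de\in q^\Z$.

\begin{proposition}\label{prop:asym}
Let $(d,e)$ be admissible. Suppose that $1\notin S_X\cup S_Y$, that $XY$ is regular, and that
\begin{equation}\label{pos}
\re\frac{A(X',Y)}\omega>0,\qquad\re\frac{A(0,Y')}\omega>0\qquad(X'\in S_X,\ Y'\in S_Y).
\end{equation}
Then, up to exponentially small errors in each coefficient,
\begin{equation}\label{factor}
F(d,e)=F(0,0)\prod_{j\geq1}\big(1+s\lambda(dq^j)\big)\big(1+s\lambda(eq^j)\big).
\end{equation}
For $v\geq1$ we have $F_v(d,e)\sim\rho_v(kt)^{-2v}$. If $\cN_{2v}(d,e)$ is algebraic over $\cK$, then
\begin{equation}\label{discrete}
A(X,Y)\in\frac{\pi^2}M\Z,
\end{equation}
where $M$ does not depend on $h/k$ or $\omega$.
\end{proposition}

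\begin{proof}
Put $\Pi_j:=\prod_{i=1}^j(1+s\lambda(dq^i))$. Iterating \eqref{rec} gives
\begin{equation}\label{iter}
F(d,e)=\Pi_\infty F(0,e)-s\sum_{j\geq1}\frac{\Pi_{j-1}\lambda(dq^j)}{P(dq^j,e)}.
\end{equation}
Since $1\notin S_X$, the numbers $1+dq^j$ are bounded away from $0$, and $\sum_j|\lambda(dq^j)|=O(1/|t|)$. So the coefficient of $s^i$ in $\Pi_j$ is $O(|t|^{-i})$, uniformly in $j$. Lemma \ref{lem:prod} gives, again uniformly,
\begin{equation}\label{logP}
\log P(dq^j,e)=\frac{A\big(X\exp(-jkt),Y\big)}{k^2t}+O\Big(\log\frac1{|t|}\Big).
\end{equation}
By \eqref{pos} and compactness, the sum in \eqref{iter} is exponentially small. Treating $F(0,e)$ in the same way proves \eqref{factor}.

Lemma \ref{lem:zero} now gives $F_v(d,e)=F_v(0,0)+O(|t|^{1-2v})\sim\rho_v(kt)^{-2v}$. Together with \eqref{logP}, this shows that $k^2t\log\cN_{2v}(d,e)\to A(X,Y)$ for a continuous logarithm. Lemma \ref{lem:alg} yields \eqref{discrete}.
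\end{proof}

\section{The case $|\alpha|,|\beta|\leq1$}

We begin with the values of \eqref{A} on the closed bidisc.

\begin{lemma}\label{lem:A}
Let $|X|,|Y|\leq1$ and $X,Y\neq1$. Then $\re A(X,Y)>0$. If $|X|=|Y|=1$, then $A(X,Y)$ is real only when $XY=1$. For $0<\theta<\pi$ we have $A\big(\exp(2i\theta),\exp(-2i\theta)\big)=2\theta(\pi-\theta)$.
\end{lemma}

\begin{proof}
First let $X=\exp(2i\theta_1)$ and $Y=\exp(2i\theta_2)$ with $0<\theta_1,\theta_2<\pi$. Conjugating if necessary, we may assume that $\theta_3:=\pi-\theta_1-\theta_2\geq0$. For $0\leq\theta\leq\pi$ we have
\[
\Li_2\big(\exp(2i\theta)\big)=\frac{\pi^2}6-\theta(\pi-\theta)+2i\Lambda(\theta),\qquad
\Lambda(\theta):=-\int_0^\theta\log(2\sin u)\,du,
\]
and therefore
\[
A(X,Y)=2\theta_1\theta_2-2i\big(\Lambda(\theta_1)+\Lambda(\theta_2)+\Lambda(\theta_3)\big).
\]
The sum in parentheses is the volume of an ideal hyperbolic tetrahedron \cite{Mi}. For fixed $\theta_2$ it vanishes at $\theta_1=0$ and at $\theta_1=\pi-\theta_2$, and its second derivative is $-\sin\theta_2/(\sin\theta_1\sin\theta_3)<0$. So it is positive when $\theta_3>0$.

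On the bidisc, $\re A$ is continuous and is harmonic in each variable. The minimum principle, applied first in $X$ and then in $Y$, completes the proof.
\end{proof}

Thus, if $|\alpha|,|\beta|\leq1$, Proposition \ref{prop:asym} applies with $\omega=1$ at every $h/k$ where $X,Y\neq1$.

\begin{theorem}\label{thm:disc}
Let $(d,e)$ be admissible, with $|\alpha|,|\beta|\leq1$ and $-d,-e\notin q^\Z$. If $\cN_{2v}(d,e)$ is algebraic over $\cK$ for some $v\geq1$, then $(d,e)$ is in family {\rm(B)} or {\rm(C)}.
\end{theorem}

\begin{proof}
If $d^2,e^2\in q^\Z\cup\{0\}$, then $(d,e)$ is in (B) or (C), because two elements of the same nonzero set in (C) have product in $q^\Z$. We may assume that $|\alpha|\geq|\beta|$, and we distinguish three cases.

Suppose first that $|\alpha|=|\beta|=1$. By \eqref{discrete} and Lemma \ref{lem:A}, one of $X$, $Y$, $XY$ equals $1$ at each primitive vector $(h,k)$ with $k\geq1$. This extends to $(1,0)$, as we see from vectors $(1,k)$ with $\alpha^k,\beta^k\to1$. By taking multiples it extends to all of $\Z^2$. So the image $\Gamma$ of $(X,Y)$ is the union of the three subgroups defined by $X=1$, $Y=1$, and $XY=1$. The first two are proper.

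If the third is all of $\Gamma$, then $de\in q^\Z$. By \eqref{discrete} and the last formula of Lemma \ref{lem:A}, $X(1,k)$ takes only finitely many values. Hence $\alpha$ is a root of unity and we are in (B).

Otherwise we use the argument of Scorza's theorem on groups covered by three subgroups \cite{Sc}. No group is the union of two proper subgroups, so $\Gamma$ contains elements $(x,1)$ and $(1,y)$ with $x,y\neq1$. For any such elements $(x,y^{\pm1})\in\Gamma$, which forces $x=y=-1$. An element $(u,1/u)$ with $u\neq\pm1$ is impossible, because $(u,-1/u)$ would lie in none of the three subgroups. Thus $\Gamma=\{\pm1\}^2$, that is, $d^2,e^2\in q^\Z$.

Suppose next that $|\alpha|=1>|\beta|$, and consider the fractions $1/k$ as $k\to\infty$. Then $Y\to0$. If $X_0\neq1$ is a limit point of $X(1,k)$, then $A(X_0,0)=\pi^2/6-\Li_2(X_0)$ is real. Since $\Lambda$ vanishes on $(0,\pi)$ only at $\pi/2$, this means that $X_0=-1$. Both $\exp(2\pi ia)$ and $\alpha\exp(2\pi ia)$ are limit points. So $d^2\in q^\Z$, and $X(1,k)=-1$ for infinitely many $k$. For these $k$ we have
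\[
A(X,Y)=\frac{\pi^2}4-2Y+O(Y^2).
\]
By \eqref{discrete} this sequence is eventually equal to its limit. Hence $e=0$.

Finally suppose that $|\alpha|<1$. At $1/k$ we have
\[
A(X,Y)-\frac{\pi^2}6=-X-Y+XY-\frac{X^2+Y^2}4+O\big(|X|^3\big),
\]
and by \eqref{discrete} this vanishes for large $k$. If $\alpha\neq0$, it follows that the geometric sequence $Y/X$ tends to $-1$, so $Y=-X$. But then the right-hand side is $-\frac32X^2+O(|X|^3)\neq0$. Hence $d=e=0$.
\end{proof}

\section{The case $|\alpha|>1$}

\begin{theorem}\label{thm:out}
Let $(d,e)$ be admissible, with $|\alpha|>1$ and $-e\notin q^\Z$. Then $\cN_{2v}(d,e)$ is transcendental over $\cK$ for every $v\geq1$.
\end{theorem}

\begin{proof}[Proof for $|\beta|<1$]
We show that Proposition \ref{prop:asym} applies at $1/k$ for every large $k$ and a suitable $\omega$, and that $A(X,Y)$ is not real. All error terms refer to $k\to\infty$.

On $[-1,0]$ we have $-\pi^2/12\leq\Li_2\leq0$. So we can fix a small $\theta>0$ such that
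\begin{equation}\label{theta}
\re\frac{\pi^2/6-\Li_2(W)}{1+i\theta}>1,\qquad\re\frac{\pi^2/3+\Li_2(W)}{1+i\theta}>1
\end{equation}
for all $W$ within distance $\theta$ of $[-1,0]$. Choose $\omega$ and a real number $\varepsilon$ with
\[
X=-\exp(\omega+i\varepsilon),\qquad\omega=(1+i\theta)k\log|\alpha|+O(1),\qquad|\varepsilon|\leq k^{-2}.
\]
If $|XY|>1$, the point where $S_{XY}$ meets the unit circle moves with $\varepsilon$. We may therefore arrange that $XY$ is regular. The nonzero points of $S_X$ are $X'=-\exp(\sigma\omega+i\varepsilon)$ with $\sigma\leq1$, so $1\notin S_X$. Since $Y\to0$, we have $1\notin S_Y$, and the second inequality in \eqref{pos} holds.

To check the first, put $\sigma_1:=-\log|\beta|/\log|\alpha|\in(0,\infty]$ and $\sigma_2:=\min(1,\sigma_1/2)$. If a spiral meets the unit circle at $-\exp(i\varphi)$, where $|\varphi|<\pi$, then the inversion formula for the dilogarithm gives
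\begin{equation}\label{inv}
\Li_2(W)=-\frac{(\tau\omega+i\varphi)^2}2-\frac{\pi^2}6-\Li_2(1/W)
\end{equation}
at its points $W=-\exp(\tau\omega+i\varphi)$ with $\tau\geq0$. For $\sigma\leq\sigma_2$ we have $X'Y\to0$ uniformly, and so
\[
A(X',Y)=o(1)+\begin{cases}
\pi^2/6-\Li_2(X')&\text{if }\sigma\leq0,\\
\pi^2/3+\Li_2(1/X')+\sigma^2\omega^2/2&\text{if }0\leq\sigma\leq\sigma_2.
\end{cases}
\]
The arguments of $\Li_2$ here are within $\theta$ of $[-1,0]$ for large $k$. Thus \eqref{theta} gives $\re(A(X',Y)/\omega)>0$ in this range, and also at $X'=0$. For $\sigma_2\leq\sigma\leq1$, equation \eqref{inv} gives
\[
A(X',Y)=\frac{\sigma^2-\max(0,\sigma-\sigma_1)^2}2\,\omega^2+O(k).
\]
The coefficient of $\omega^2$ is at least $\sigma_2^2/2$, so $\re(A(X',Y)/\omega)\gg k$. This proves \eqref{pos}. At $\sigma=1$ the same formula gives $\im A(X,Y)\gg k^2$, so \eqref{discrete} fails.
\end{proof}

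\begin{proof}[Proof for $|\beta|\geq1$]
Take $k=1$. Since $-e\notin q^\Z$, we can choose $h\in\{0,1\}$ with $Y\neq1$. Let $\omega$ be a logarithm of $XY$. The arc $X\exp(-\sigma\omega)$, $0\leq\sigma\leq1$, joins $X$ to $1/Y$ and meets the unit circle once. If $|Y|=1$, it does so at $1/Y\neq1$. If $|Y|>1$, it does so for some $0<\sigma<1$, and replacing $\omega$ by $\omega+2\pi i$ changes the point of intersection. So we may assume that the arc avoids $1$.

At the points
\begin{equation}\label{tl}
t_l:=\frac\omega{l+1+a+b}
\end{equation}
we have $deq^{l+1}=1$, and Lemma \ref{lem:res} applies. For large $l$ the product $(-1/d,-1/e)_\infty$ is nonzero, since $1\notin S_{1/X}\cup S_{1/Y}$. The points $-dq^j$ with $1\leq j\leq l$ lie within $O(1/l)$ of the arc, so $\sum_{j\leq l}|\lambda(dq^j)|=O(1/|t_l|)$. Hence \eqref{res} is a nonzero multiple of
\begin{equation}\label{resF}
C(s)\prod_{j=1}^l\big(1+s\lambda(dq^j)\big).
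\end{equation}
By Lemma \ref{lem:zero}, the coefficient of $s^v$ in \eqref{resF} is asymptotic to $\rho_vt_l^{-2v}$. Thus $\cN_{2v}(d,e)$ has a pole at $t_l$ for every large $l$, and Lemma \ref{lem:alg} shows that it is transcendental.
\end{proof}

\section{The case $d=-q^{-m}$}

Here $P(d,e)$ vanishes identically, and Proposition \ref{prop:asym} is not available.

\begin{theorem}\label{thm:deg}
Let $d=-q^{-m}$ with $m\geq1$, and let $-e\notin q^\Z$. Then $\cN_{2v}(d,e)$ is transcendental over $\cK$ for every $v\geq1$.
\end{theorem}

As above we take $k=1$ and $h\in\{0,1\}$ with $Y\neq1$. Then $q=\exp(-t)$ and $e=-Y\exp(-bt)$.

\begin{proof}[Proof for $|\beta|>1$]
Let $\omega$ be a logarithm of $Y$, and define $t_l$ by \eqref{tl}. We have $1/\lambda(-1)=0$ and $\lambda(-q^{\pm i})=-\epsilon_i$. At $t_l$, with $l\geq m$, we also have $(-1/d,-1/e)_\infty=(q^m,q^{l+1-m})_\infty\neq0$. So \eqref{res} is a nonzero multiple of
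\[
s\prod_{i=1}^{m-1}(1-s\epsilon_i)\prod_{i>l-m}(1-s\epsilon_i)^{-1}.
\]
As $l\to\infty$ we have $q^{l-m}\to1/Y$. Comparison with an integral shows that
\[
\sum_{i>l-m}\epsilon_i=\frac1{(Y-1)t_l}+O(1),
\]
and the higher power sums are $O(l)$. The coefficient of $s^j$ in the second product therefore has exact order $l^j$. The coefficient of $s^i$ in the first product has exact order $l^{2i}$ for $i<m$. Thus the coefficient of $s^v$ is a sum of terms of the distinct orders $l^{v-1+i}$, where $0\leq i<\min(m,v)$, and it is nonzero for large $l$. So $\cN_{2v}(d,e)$ has poles at these $t_l$, and Lemma \ref{lem:alg} applies.
\end{proof}

\begin{proof}[Proof for $|\beta|\leq1$]
We let $t\to0^+$ and find a logarithm in the asymptotic expansion. Cancelling $(-dq)_n$ against $(-dq)_\infty$ in $PF_v$ and then setting $d=-q^{-m}$ gives
\[
f:=-(q)_{m-1}(-eq^{1-m})_m\,\cN_{2v}(d,e)=\sum_{n\geq1}a_n,
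\]
where
\[
a_n:=q^{\binom{n+1}2-mn}(1+q^n)\epsilon_n^v\,(q^{n+1-m})_{2m-1}\prod_{j=0}^{n-1}\frac{e+q^j}{1+eq^{j+1}}.
\]
Since $|q^j-Y|\leq|1-Yq^j|$ and $Y\neq1$, each factor of the last product has modulus at most $1+O(t)$. Hence $a_n\ll t^{-2v}\exp(-n^2t/2+O(nt))$, and the terms with $n>t^{-2/3}$ contribute less than any power of $t$.

For $n\leq t^{-2/3}$, the logarithm of the $j$th factor is $\ell(jt,t)$, where $\ell$ is holomorphic at the origin and
\[
\ell(u,t)=-\frac{1+Y}{1-Y}\,u+O\big(|t|+|u|^2\big).
\]
Put $\mu:=1/(1-Y)$, so that $\re\mu\geq\frac12$, and put $R(n):=\prod_{j=1}^{m-1}(n^2-j^2)$. Summing the Taylor expansion of $\ell$ over $j$ and expanding the other factors, we find for each $I\geq2$ that
\[
a_n=2t^{2m-1-2v}n^{1-2v}R(n)\exp\Big(-\mu n^2t+\sum_{1\leq i<I}\psi_i(n)t^i+O(n^{I+1}t^I)\Big).
\]
The $\psi_i$ are polynomials, with $\deg\psi_1\leq1$ and $\deg\psi_i\leq i+1$. In particular $\deg\psi_i\leq3i/2$. Therefore
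\begin{equation}\label{an}
a_n=2t^{2m-1-2v}n^{1-2v}R(n)\exp(-\mu n^2t)\Big(\sum_{0\leq i<I}Q_i(n)t^i+O\big((n^{3/2}t)^I\big)\Big),
\end{equation}
where the $Q_i$ are polynomials with $Q_0=1$ and $\deg Q_i\leq3i/2$. The error terms sum to $O(t^{I/4-m})$. The main terms may be summed over all $n\geq1$ with negligible error.

For $p\in\Z$, the Mellin transform of $\sum_{n\geq1}n^p\exp(-\mu n^2t)$ is $\mu^{-u}\Gamma(u)\zeta(2u-p)$. Shifting the line of integration gives an asymptotic expansion in powers of $t^{1/2}$, with the additional term $-\frac12\frac{(-\mu t)^j}{j!}\log t$ when $p=-2j-1<0$. In all cases the additional term is $-\frac12\log t$ times the coefficient of $n^{-1}$ in $n^p\exp(-\mu n^2t)$. So \eqref{an} gives an asymptotic expansion $f\sim f_0+f_1\log t$ with $f_0,f_1\in\C((t^{1/2}))$. Here $-t^{2v+1-2m}f_1$ is the coefficient of $n^{2v-2}$ in
\[
R(n)\exp(-\mu n^2t)\sum_{i\geq0}Q_i(n)t^i.
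\]

We claim that $f_1\neq0$. If $v\leq m$, the coefficient of $n^{2v-2}t^0$ is, up to sign, an elementary symmetric function of $1^2,\dots,(m-1)^2$, and it is nonzero. If $v>m$, the bound on $\deg Q_i$ shows that the coefficient of $n^{2v-2}t^{v-m}$ is $(-\mu)^{v-m}/(v-m)!\neq0$. It follows that $f-p\sim c\,t^j\log t$ for some $p\in\C[t^{\pm1/2}]$, $c\neq0$, and $j\in\Z$. By Lemma \ref{lem:alg}, $f$ is transcendental over $\cK$.
\end{proof}

\section{The three families}

\begin{proof}[Proof of Theorem \ref{main1}]
We proved (3)$\Rightarrow$(1) in Section 2, together with the last assertions for (A) and (B). The implication (1)$\Rightarrow$(2) is trivial. Assume (2), and assume that $(d,e)$ is not in (A). By admissibility, $-d$ and $-e$ are not both in $q^\Z$, and by Theorem \ref{thm:deg} neither of them is. Theorem \ref{thm:out} gives $|\alpha|,|\beta|\leq1$, and then Theorem \ref{thm:disc} gives (3).

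Now let $(d,e)$ be in (C), and suppose that $\cN_{2v}(d,e)$ is an $\cR$-linear combination of quasimodular forms. By Propositions \ref{prop:base} and \ref{prop:fam}, so is $\mathcal Lf$, where
\[
\mathcal L:=\sum_{j=1}^vU_{v-j}\,p_j(\delta_q).
\]
The leading coefficient of this differential operator is a nonzero multiple of $U_0$. Choose $h/k$ at which the coefficients of $\mathcal L$ are finite and $U_0\neq0$. By Proposition \ref{prop:cusp}\,(1), $\mathcal L(f^{[0]})=(\mathcal Lf)^{[0]}$ is a convergent Laurent series in $t^{1/2}$. With $g$ as in Proposition \ref{prop:cusp}\,(2), it follows that $\mathcal Lg$ has a convergent Taylor series. Since $t=0$ is an ordinary point of $\mathcal L$, the Taylor series of $g$ converges as well. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We first check the listed pairs. For $d=-1$, equation \eqref{rank} gives $N=1$. For $\zeta\neq-1$, Lemma \ref{lem:rec} and \eqref{crank} give
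\[
N(\zeta,\zeta^{-1})=\frac{P(\zeta,\zeta^{-1})\,C(s)+s\lambda(\zeta)}{1+s\lambda(\zeta)},
\]
and $P(\zeta,\zeta^{-1})$ is a constant multiple of $\Theta$. (This identity is used in \cite[Section 3]{BLO} for $\zeta=1$, and its analogue for odd Durfee symbols is \cite[Theorem 1.1]{ABL}.) Lemma \ref{lem:rec} also gives
\[
2N(0,q^{-1})=(4+s)N(0,1)-s.
\]
The other pairs in the table are covered by Proposition \ref{prop:base}.

Conversely, suppose that $q^c\cN_{2v}(d,e)$ is a quasimock theta function and that $d,e\neq-1$. By Theorem \ref{main1}, $(d,e)$ is in one of the three families.

Consider (A). By symmetry we may assume that $d=-q^m$ with $m\geq1$, and that $e\neq-q^j$ for $0\leq j<m$. We examine the coefficient of $s^v$ in \eqref{rank} at $z=1/m$. The terms with $n<m$ are regular there, and those with $n>m$ vanish. For $n=m$, the product $\prod_{j<m}(d+q^j)$ has a simple zero. The product $\prod_{j<m}(e+q^j)$ has at most a simple zero, since the $q^j$ take distinct values. The factor $(q)_m^2$ has a double zero, and the coefficient of $s^v$ in $\prod_{j\leq m}(1-s\epsilon_j)^{-1}$ has a pole of order $2v$. So $\cN_{2v}(d,e)$ has a pole at $1/m$, contrary to Proposition \ref{prop:cusp}\,(3).

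Hence \eqref{UBV} holds, and $-d,-e\notin q^\Z$. Any two of the vectors $(0,1)$, $(1,1)$, $(1,2)$ generate $\Z^2$, so each of $X$ and $Y$ equals $1$ at no more than one of them. We may thus fix $h/k$ with $X,Y\neq1$. As $t\to0^+$, the function $B_0=P(d,e)/U_0$ grows exponentially, by \eqref{logP} and Lemma \ref{lem:A}. For $j\geq1$ we have $B_j/B_0\sim\rho_j(kt)^{-2j}$, by Lemma \ref{lem:zero} in family (B) and by Proposition \ref{prop:asym} in family (C). So all of the $B_j$ have the same leading exponent $r<0$ in \eqref{lead}. The Laurent polynomials $B_j^{[r]}$ have distinct orders at $t=0$, and hence they are linearly independent over $\C$. By Proposition \ref{prop:cusp}\,(1),
\[
\sum_{j=0}^vq^cU_j\,B_{v-j}^{[r]}=\big(q^c\cN_{2v}(d,e)\big)^{[r]}\in\C[t^{\pm1/2}].
\]
The elements of $\cR$ are periodic, so $t$ is transcendental over $\cR$. A $\C$-basis of $\C[t^{\pm1/2}]$ containing the $B_j^{[r]}$ therefore remains independent over $\cR$. It follows that $q^cU_j\in\C$ for $0\leq j\leq v$. In particular, $U_0$ is a monomial and $U_1/U_0$ is constant.

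In family (B), \eqref{Sigma} now gives $m=a=0$, which is case (2) of the theorem.

In family (C), the sum $\nu(d)+\nu(e)$ is constant. We have $\nu(0)=\nu(1)=0$ and $\nu(q^{-1})=\frac14$. Using $\lambda(u)=\lambda(1/u)$, we also find that
\begin{align*}
\nu(q^m)&=-q+O(q^2)&&(m\geq1),\\
\nu(q^m)&=\tfrac14+q+O(q^2)&&(m\leq-2),\\
\nu(\pm q^{m-1/2})&=-\sgn(m)\big(\pm q^{1/2}-2q\big)+O(q^{3/2})&&(m\in\Z).
\end{align*}
Unless both are zero, $d$ and $e$ lie in different sets. The vanishing of the coefficients of $q^{1/2}$ and $q$ therefore forces $d,e\in\{0,1,q^{-1},\pm q^{-1/2}\}$. Up to order, this leaves the pairs in the table and the pairs $(q^{-1},\pm q^{-1/2})$. For the latter, $U_0=2/(1\mp q^{-1/2})$ is not a monomial.
\end{proof}

\section{The smallest parts function}

Since $\sum_{n\geq1}nq^n/(1-q^n)=C_1$, we have $Spt=PC_1-\cN_2=P(C_1-F_1)$. The leading terms of $C_1$ and $F_1$ cancel, so we need one more term of the expansion.

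\begin{lemma}\label{lem:spt}
Under the hypotheses of Proposition \ref{prop:asym},
\[
\lim_{t\to0}t\big(C_1-F_1(d,e)\big)=\frac{1-XY}{(1-X)(1-Y)}.
\]
\end{lemma}

\begin{proof}
By \eqref{Fv} and \eqref{Cv},
\[
C_1-F_1(0,0)=\sum_{n\geq1}(-1)^{n-1}q^{\binom n2}\big(1-q^{n^2}\big)(1+q^n)\epsilon_n.
\]
For $k\nmid n$ we have $\epsilon_n=O(1)$, and these terms contribute $O(|t|^{-1/2})$. For $k\mid n$ we have $\exp(nt/2)(1+q^n)\epsilon_n=2(nt)^{-2}+O(1)$. The sum is therefore
\[
\frac2t\int_{1/2}^{3/2}\sum_{m\geq1}(-1)^{m-1}\exp(-uk^2m^2t)\,du+O\big(|t|^{-1/2}\big).
\]
The inner sum tends to $\frac12$ by the theta transformation formula, so $C_1-F_1(0,0)\sim1/t$.

Next we group terms into blocks as in Lemma \ref{lem:prod}, using the identity $\sum_{\zeta^k=1}\lambda(-\zeta u)=k^2\lambda(-u^k)$. This gives
\begin{equation}\label{lamsum}
-\sum_{j\geq1}\lambda(dq^j)=\frac1t\int_0^X\frac{d\xi}{(1-\xi)^2}+O(1)=\frac X{(1-X)t}+O(1),
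\end{equation}
and similarly for $e$. By \eqref{factor}, the limit is $1+X/(1-X)+Y/(1-Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
In each of the three families, $P(d,e)$ is an element of $\cR$ times a modular form. So (3)$\Rightarrow$(1) follows from Theorem \ref{main1}. It remains to prove (2)$\Rightarrow$(3). In the situation of Theorem \ref{thm:deg} we have $Spt=-\cN_2$, so we may assume that $-d,-e\notin q^\Z$.

If $de=q^m$, then \eqref{famB} gives $Spt\in P\Sigma+\cR$, and $\Sigma\neq0$ by \eqref{Sigma}. So if $Spt$ is algebraic over $\cK$, then so are $P$ and $\cN_2$, and Theorem \ref{main1} applies.

Now let $de\notin q^\Z$. If $Spt$ is algebraic over $\cK$, then \eqref{logP} and Lemmas \ref{lem:alg} and \ref{lem:spt} give \eqref{discrete} whenever Proposition \ref{prop:asym} applies and $XY\neq1$. For $de\notin q^\Z$, the proof of Theorem \ref{thm:disc} uses \eqref{discrete} only at such points. The first half of the proof of Theorem \ref{thm:out} applies at $1/k$ for every large $k$, and $XY$ cannot equal $1$ for two consecutive values of $k$. So both arguments hold for $Spt$.

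In the second half of the proof of Theorem \ref{thm:out}, equation \eqref{resF} shows that the value of $(deq)_\infty Spt$ at $t_l$ is a nonzero multiple of $-\sum_{j=1}^l\lambda(dq^j)$. As in \eqref{lamsum}, this equals
\[
\frac1{t_l}\int_{1/Y}^X\frac{d\xi}{(1-\xi)^2}+O(1)=\frac{1-XY}{(1-X)(1-Y)t_l}+O(1).
\]
Since $|XY|>1$, the function $Spt$ has a pole at $t_l$ for every large $l$. By Lemma \ref{lem:alg} it is transcendental over $\cK$.
\end{proof}

\end{document}
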